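\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\newcommand{\dr}{\mathrm{d}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\St}{\widetilde{\mathcal{S}}}
\newcommand{\Sbar}{\overline{\mathcal{S}}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Yt}{\widetilde{\mathbf{Y}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oh}{\frac12}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Exp}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
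\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The Ergodicity Threshold of\\ Double Branching Annihilating Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal\'azs and Nagy gave sufficient conditions for double branching annihilating random walk with configuration dependent rates to be ergodic as seen from its leftmost particle, and asked whether ergodicity fails when branching is stronger than they allow. We find the exact threshold. For dependent rates we prove ergodicity under a weaker inequality between walking and branching, with no assumption on the decay of the dependence. For rates that depend only on the sign of the particle we give a necessary and sufficient condition for ergodicity, and we prove null recurrence at the threshold. In particular, the exclusion--voter model with parameters $(\beta,p)$ is ergodic if and only if $\beta>(1-2p)/(2-2p)$, both in continuous and in discrete time. This proves a conjecture of Belitsky, Ferrari, Menshikov and Popov and identifies the critical value. The main step is to show that an excursion from the one-particle state whose duration has finite mean must have a spatial extent with finite second moment.
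\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\emph{Models.} Place an odd number of particles on $\Zbb$, with signs $\oplus,\ominus,\oplus,\ldots,\oplus$ from left to right. In the \emph{double branching annihilating random walk} $\Yb$ a particle can move in two ways.
\begin{description}
\item[(RW)] It jumps to a neighboring site.
\item[(BR)] It puts a particle of its own sign on both neighboring sites, and then reverses its sign.
\end{description}
Opposite particles on the same site cancel. Summing the signs from the left gives a \emph{height function} $\Xb$ with values $0$ and $1$, for which (RW) is a voter step and (BR) is an exclusion step. We ask when the particles stay together, that is, when $\Yb$ is ergodic as seen from its leftmost particle. For $\Xb$ this property is known as interface tightness.

\bigskip
\noindent\emph{Earlier results.} The model goes back to Sudbury \cite{S90}. Interface tightness was proved for exclusion combined with one-sided spin flips in \cite{BCDFLS86}, for long range voter models in \cite{CD95,BMV07}, for voter models with symmetric exclusion in \cite{SS08}, and for biased voter models in \cite{SSY19}.

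Belitsky, Ferrari, Menshikov and Popov \cite{BFMP01} mixed the voter model, with weight $\beta$, and the exclusion process of asymmetry parameter $p$, with weight $1-\beta$. For $0<\beta<1$ they obtained ergodicity when $p\geq1/2$ or $(1-p)(1-\beta)<1/3$. They conjectured that for each $p<1/2$ it fails when $\beta$ is small. MacPhee, Menshikov, Volkov and Wade \cite{MMVW10} proved recurrence for $\beta\geq4/7$. They also showed that for $\beta\leq(1-2p)/(2-2p)$ the return time of the discrete time chain has no moment of order greater than one. The conjecture, which concerns the first moment, remained open.

Bal\'azs and Nagy \cite{BN15} let the rates depend on the whole configuration. Their main theorem gives ergodicity under four kinds of assumptions: bounds on the rates, decay of the dependence on remote particles, attraction between the walkers, and an inequality $\alpha_1\underline s>2\alpha_2\bar d$ saying that walking dominates the imbalance of branching. Nagy \cite{N16} proved survival for a related even system in which attraction fails.

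\bigskip
\noindent\emph{Motivation and results of this paper.} Bal\'azs and Nagy asked what becomes of ergodicity when their inequality is violated. We show that the relevant quantity is
\[
\Theta=(\text{total rate of all moves of $\ominus$ particles})-(\text{total branching rate of $\oplus$ particles}).
\]
For bounded dependent rates with attraction, Theorem \ref{thm:dependent} gives ergodicity as soon as $\Theta$ is at least a positive multiple of the particle number when that number is large. No decay of the dependence is needed. The theorem also covers branching rates of arbitrary growth.

Theorem \ref{thm:threshold} shows that this condition is sharp: it determines exactly which models with sign dependent rates are ergodic. The conjecture of \cite{BFMP01} is a special case. Theorem \ref{thm:critical} shows that the process is null recurrent at the threshold. We do not decide between null recurrence and transience strictly beyond it.

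We use the inversion count of Cox and Durrett \cite{CD95}, whose drift was computed in \cite{BFMP01,SS08,BN15}, and we average this drift over time as Sturm and Swart \cite{SS08} do. To this we add two arguments. The first is a balance identity for limiting configurations made of infinitely distant clusters, which replaces the decay assumption. The second is a recursion for the tail of the spatial extent of an excursion, which yields non-ergodicity.

\bigskip
\noindent\emph{Organization of the paper.} Section \ref{sec:models} fixes notation and Section \ref{sec:results} states the results. Section \ref{sec:examples} applies them to particular models. It also contains a counterexample to one variant of the attraction hypothesis of \cite{BN15}. All proofs are in Section \ref{sec:proofs}. Labels quoted from \cite{BN15} refer to its arXiv version.

\section{The models}\label{sec:models}

\subsection{Double branching annihilating random walk}

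The total charge is conserved, and we take it to be $+1$; for charge $-1$ exchange the two signs. The state space $\Sc$ consists of the configurations
\[
\yb=(y_i)_{i\in\Zbb}=\sum_{j=1}^N\eps_j\delta_{z_j},\qquad z_1<\cdots<z_N,\qquad \eps_j=(-1)^{j-1},
\]
with $N=\abs{\yb}$ odd. The $j$th particle makes the moves
\[
\begin{array}{ll}
\yb\to\yb+\eps_j(\delta_{z_j+1}-\delta_{z_j})&\text{at rate }r_j(\yb),\\[2pt]
\yb\to\yb+\eps_j(\delta_{z_j-1}-\delta_{z_j})&\text{at rate }\ell_j(\yb),\\[2pt]
\yb\to\yb+\eps_j(\delta_{z_j-1}-2\delta_{z_j}+\delta_{z_j+1})&\text{at rate }b_j(\yb).
\end{array}
\]
We write $\Gr$ for the generator. This is the model of \cite{BN15}, with the weights $\alpha_1$ and $\alpha_2$ used there absorbed into the walking and branching rates. Put
\[
v_j=r_j+\ell_j,\qquad c_j=r_j-\ell_j,\qquad R=\sum_{j=1}^N(v_j+b_j),\qquad
\Theta=\sum_{j\text{ even}}(v_j+b_j)-\sum_{j\text{ odd}}b_j.
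\]
The \emph{gaps} of $\yb$ are $g_j=z_{j+1}-z_j$, its \emph{width} is $W=z_N-z_1+1$, and its \emph{center} is $M=\sum_j\eps_jz_j$. Note that $z_1\leq M\leq z_N$.

We identify a configuration seen from its leftmost particle with its vector of gaps. Let $\St$ be the set of these vectors, $o\in\St$ the singleton state, and $\Yt$ the process of gaps of $\Yb$. We call $\Yt$ \emph{ergodic} if it does not explode and has a stationary distribution $\pi$ to which its law converges from every initial state.

\subsection{Height function and its interface}\label{sec:height}

For $k\in\Sbb=\Zbb+\oh$ let $x_k=\sum_{i<k}y_i\in\{0,1\}$. A $\oplus$ particle at $i$ is the pattern $(x_{i-1/2},x_{i+1/2})=01$, and a $\ominus$ particle is the pattern $10$. The \emph{number of inversions}
\[
f(\yb)=\#\{(k,l):k<l,\ x_k=1,\ x_l=0\}
\]
depends only on the gaps. If $N\geq3$, the $z_N-z_1$ heights between the extreme particles start with $1$ and end with $0$. Hence
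\begin{equation}\label{eq:fbounds}
z_N-z_1-1\leq f\leq (z_N-z_1)^2/4,
\end{equation}
and $f$ has finite sublevel sets in $\St$.

We say that the rates are \emph{sign dependent} if $(r_j,\ell_j,b_j)$ equals a constant triple $(r^\oplus,\ell^\oplus,b^\oplus)$ for odd $j$ and a constant triple $(r^\ominus,\ell^\ominus,b^\ominus)$ for even $j$. In this case we use the graphical construction (see \cite{L85}). Each site $i\in\Zbb$ carries six independent Poisson clocks, with rates $r^\oplus,\ell^\oplus,b^\oplus,r^\ominus,\ell^\ominus,b^\ominus$. They act on $(x_{i-1/2},x_{i+1/2})$ by
\[
01\to00,\quad 01\to11,\quad 01\to10,\quad 10\to11,\quad 10\to00,\quad 10\to01,
\]
respectively, and leave the other three patterns unchanged. Each of these maps fixes $00$ and $11$, so it preserves the coordinatewise order of height functions. The height function of $\yb$ lies between those of $\delta_{z_N}$ and $\delta_{z_1}$. This gives the following comparison.
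\begin{description}
\item[(C)] Run three processes from $\yb$, $\delta_{z_1}$ and $\delta_{z_N}$ with the same clocks. At all times, every particle of the first lies between the leftmost particle of the second and the rightmost particle of the third.
\end{description}

\section{Main results}\label{sec:results}

We use three assumptions. The labels (A0)--(A4) are reserved for those of \cite{BN15}.
\begin{enumerate}[label=(H\arabic*),start=0]
\item\label{H0} \emph{Translation invariance.} The rates depend on $\yb$ only through its gaps.
\item\label{H1} \emph{Bounds.} There is an $s>0$ such that all $r_j$ and $\ell_j$ are at least $s$. For each $n$, the total rate $R$ is bounded on $\{\abs{\yb}=n\}$.
\item\label{H2} \emph{Attraction.} For every $\yb$ and $1\leq j<N$ we have $a_j\geq0$, where
\[
a_j=\begin{cases}
(c_1-c_2)+(c_3-c_4)+\cdots+(c_{j-1}-c_j)&\text{for even $j$},\\
(c_{j+1}-c_{j+2})+\cdots+(c_{N-1}-c_N)&\text{for odd $j$}.
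\end{cases}
\]
\end{enumerate}

\begin{remark}\label{rem:A4}
Assumptions \ref{H0} and \ref{H1} follow from (A0)--(A2). The attraction hypothesis of \cite{BN15} has two variants.
\begin{itemize}
\item (A4a) says that $c_1\geq c_2\geq\cdots\geq c_N$. It implies \ref{H2}.
\item (A4b) asks for $c_j\geq c_{j+1}$ only for odd $j$, together with $r_N=\min_jr_j$ and $\ell_N=\max_j\ell_j$. It implies \ref{H2} when $c_j=c_{j+1}$ for odd $j$. In general it is not sufficient for ergodicity, as Proposition \ref{prop:counter} shows.
\end{itemize}
\end{remark}

\subsection{Positive recurrence for dependent rates}

\begin{theorem}\label{thm:dependent}
Assume \ref{H0}--\ref{H2} and at least one of the conditions
\[
\textup{(a)}\quad\liminf_{\abs{\yb}\to\infty}\frac{\Theta(\yb)}{R(\yb)}>0,
\qquad\qquad
\textup{(b)}\quad\inf_{\abs{\yb}\geq3}\frac{\Theta(\yb)}{\abs{\yb}}>0.
\]
Then $\Yt$ is ergodic and $\int\abs{\yb}\,\dr\pi<\infty$.
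\end{theorem}

For bounded rates, (a) says that $\liminf_{\abs{\yb}\to\infty}\Theta(\yb)/\abs{\yb}>0$.

\begin{remark}
In the notation of \cite{BN15}, with the rates of absent particles taken to be zero, (A1) and (A2) give $r_j,\ell_j\geq\alpha_1\underline s$ and $\sum_j\eps_jb_j\leq\alpha_2\bar d\abs{\yb}$. Therefore
\[
\Theta\geq\alpha_1\underline s\,(\abs{\yb}-1)-\alpha_2\bar d\abs{\yb}.
\]
Theorem 1 of \cite{BN15} requires $\alpha_1\underline s>2\alpha_2\bar d$. Condition (b) already holds when $\alpha_1\underline s>\frac32\alpha_2\bar d$. For bounded rates, (a) holds when $\alpha_1\underline s>\alpha_2\bar d$, even if an additive constant is allowed in the bound on $\sum_j\eps_jb_j$. In that form the inequality is optimal: take all walking rates equal to $s$ and $b^\oplus-b^\ominus=2s$ in Theorem \ref{thm:threshold} below. Neither (a) nor (b) uses the decay assumption (A3), or the lower bounds and growth conditions that (A2) puts on branching.
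\end{remark}

There is also an obstruction for dependent rates.

\begin{prop}\label{prop:equilibrium}
Assume \ref{H0} and \ref{H1}. Suppose that the rates are bounded and that $c_1=\cdots=c_N$ in every configuration. Then every stationary distribution $\pi$ of $\Yt$ with $\int\abs{\yb}\,\dr\pi<\infty$ satisfies $\int\Theta\,\dr\pi=0$. In particular, no such distribution exists if $\Theta\leq0$ everywhere and $b_1(o)>0$.
\end{prop}

An identity of this kind for long range voter models was proved by Sun, Swart and Yu \cite{SSY19}.

\subsection{The threshold for sign dependent rates}

In this subsection the rates are sign dependent, $b^\ominus\geq0$, and the other five rates are positive. Put
\[
c^\oplus=r^\oplus-\ell^\oplus,\qquad c^\ominus=r^\ominus-\ell^\ominus,\qquad
\kappa=r^\ominus+\ell^\ominus+b^\ominus-b^\oplus.
\]

\begin{theorem}\label{thm:threshold}
The process $\Yt$ is ergodic if and only if $c^\oplus\neq c^\ominus$ or $\kappa>0$. Whenever it is ergodic, $\int\abs{\yb}\,\dr\pi<\infty$.
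\end{theorem}

The main content is the ``only if'' part. Unlike Proposition \ref{prop:equilibrium}, it also excludes stationary distributions with infinite mean particle number.

\begin{corollary}\label{cor:mean}
If $c^\oplus=c^\ominus$ and $\kappa>0$, then
\[
\int\abs{\yb}\,\dr\pi=1+\frac{2b^\oplus}{\kappa},
\qquad\text{and}\qquad
\lim_{t\to\infty}\frac{W(t)}{\sqrt t}=0\quad\text{a.s.}
\]
\end{corollary}

\begin{theorem}\label{thm:critical}
If $c^\oplus=c^\ominus$ and $\kappa=0$, then $\Yt$ is null recurrent.
\end{theorem}

\section{Particular models}\label{sec:examples}

\subsection{The exclusion--voter model}

Let $0<\beta<1$ and $0\leq p<1$. The hybrid process of \cite{BFMP01} is $1-\Xb$ for the rates
\[
r^\oplus=\ell^\oplus=r^\ominus=\ell^\ominus=\beta/2,\qquad b^\oplus=(1-\beta)(1-p),\qquad b^\ominus=(1-\beta)p.
\]
Here $\kappa=\beta-(1-\beta)(1-2p)$. The discrete time version studied in \cite{BFMP01,MMVW10} updates one uniformly chosen particle per step, so its transition operator on $\St$ is $\mathrm{Id}+\abs{\yb}^{-1}\Gr$.

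\begin{corollary}\label{cor:bfmp}
In continuous time and in discrete time, the exclusion--voter model is positive recurrent if and only if
\[
\beta>\frac{1-2p}{2-2p}.
\]
It is null recurrent when equality holds.
\end{corollary}

This proves Conjectures 1.1 and 7.1 of \cite{BFMP01}, the second of which is Conjecture 1 of \cite{MMVW10}. Conjecture 3 of \cite{MMVW10} asserts recurrence for all $\beta>0$. It remains open below the threshold.

\subsection{Dependent rates}

\begin{description}
\item[Dependence without decay.] Let $r_j=\ell_j$ be arbitrary functions of the gaps, with values in a fixed compact subset of $(0,\infty)$. Let all particles branch at a common rate $b(\yb)$, which may be any bounded nonnegative function of the gaps. For instance, all rates may depend on the parity of the width. Then $\Theta\geq s(\abs{\yb}-1)-\sup b$, so condition (a) holds however large $b$ is.
\item[Fast branching.] Let $r_j=\ell_j=1$, $b_j=e^{N}$ for $j<N$, and $b_N=1$. Then $\Theta=N-2$, so condition (b) holds.
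\end{description}

The last example explains why \ref{H2} does not contain all of (A4b).

\begin{prop}\label{prop:counter}
Let $r_j=\ell_j=1/4$ and $b_j=1/10$, except that $r_{N-2}=1/2$ when $N\geq3$ and $z_N-z_{N-2}=2$. Then $\Yt$ is not ergodic.
\end{prop}

These rates satisfy (A0)--(A2) and (A4b) with $\alpha_1\underline s=1/4$ and $\alpha_2\bar d=1/10$. They also satisfy (A3), which for charge $+1$ only restricts the influence of remote particles on the left. Thus the variant (A4b) of \cite[Theorem 1]{BN15} needs an additional hypothesis, such as \ref{H2}.

\section{Proofs}\label{sec:proofs}

We begin with the action of the generator on quadratic functions. For a function $P$ on $\Zbb$ write
\[
\nabla P(i)=\tfrac12\big(P(i+1)-P(i-1)\big),\qquad \Delta P(i)=P(i+1)-2P(i)+P(i-1).
\]
Let $\varphi$ be an even function on $\Zbb$ with $\varphi(d)=d^2/2$ for $\abs d\leq2$. For finitely supported $\yb$ put
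\[
F_\varphi(\yb)=\oh\sum_{i,i'}y_iy_{i'}\varphi(i-i'),\qquad P(i)=\sum_{i'}y_{i'}\varphi(i-i').
\]
Set $c_*=\sum_j\eps_jc_j$ and $a_0=a_N=0$. Then $\Gr M=c_*$, and
\begin{equation}\label{eq:aj}
a_j-a_{j-1}=\eps_j(c_j-c_*)\qquad(1\leq j\leq N).
\end{equation}

\begin{lemma}\label{lem:generator}
In a finite alternating configuration of any charge, a jump of the $j$th particle to $z_j\pm1$ changes $F_\varphi$ by $\eps_j(P(z_j\pm1)-P(z_j))-\oh$, and its branching changes $F_\varphi$ by $\eps_j\Delta P(z_j)$. Consequently
\begin{equation}\label{eq:GF}
\Gr F_\varphi=\sum_j\eps_j\Big[c_j\nabla P(z_j)+\big(b_j+\tfrac12v_j\big)\Delta P(z_j)\Big]-\oh\sum_jv_j.
\end{equation}
On $\Sc$ we have $f=\oh\sum_j\eps_j(z_j-M)^2$. The jump to $z_j\pm1$ changes $f$ by
\begin{equation}\label{eq:jumpf}
\pm\eps_j(z_j-M)-\ind\{j\text{ even}\},
\end{equation}
and
\begin{equation}\label{eq:Gf}
\Gr f=-\Theta-\sum_{j=1}^{N-1}g_ja_j.
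\end{equation}
\end{lemma}

\begin{proof}
We have $F_\varphi(\yb+e)-F_\varphi(\yb)=\sum_ie_iP(i)+F_\varphi(e)$. For a jump $F_\varphi(e)=-\varphi(1)=-\oh$, and for a branching $F_\varphi(e)=\varphi(2)-4\varphi(1)=0$. This gives the increments and \eqref{eq:GF}.

Now let $\varphi(d)=d^2/2$ and $\yb\in\Sc$. Then $F_\varphi=\oh\sum_j\eps_j(z_j-M)^2$, $\nabla P(i)=i-M$ and $\Delta P=1$. Both $F_\varphi$ and $f$ vanish on singletons, and both drop by one when a $\ominus$ particle branches. By induction on $f$ they are equal, and \eqref{eq:jumpf} follows. Finally, by \eqref{eq:aj} and summation by parts,
\[
\sum_j\eps_jc_j(z_j-M)=\sum_j\eps_j(c_j-c_*)z_j=-\sum_jg_ja_j.
\]
The other terms of \eqref{eq:GF} add up to $-\Theta$.
\end{proof}

Assume \ref{H0} from now on. For a given initial state $\yb$ let
\[
\nu_T=\frac1T\int_0^T\Prob(\Yt(t)\in\cdot\,)\,\dr t,\qquad \zeta_k=\inf\{t:f(\Yb(t))>k\}.
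\]
Before $\zeta_k$ the process $\Yt$ stays in a finite set, so Dynkin's formula applies up to that time. If $\Gr f\leq C$ with $C\geq0$, it gives $\Prob(\zeta_k\leq T)\leq(f(\yb)+CT)/k$, and there is no explosion. There is also none for bounded rates, since the width then grows at a bounded rate. If there is no explosion and $V\geq0$ is a function on $\St$ with $\Gr V$ bounded above, then Dynkin's formula and monotone convergence give
\begin{equation}\label{eq:occupation}
\int(-\Gr V)\,\dr\nu_T\leq\frac{V(\yb)}{T}.
\end{equation}

\bigskip

To take limits of $\nu_T$ we allow infinite gaps. Let
\[
\Sbar=\bigsqcup_{N\text{ odd}}\{1,2,\ldots,\infty\}^{N-1}.
\]
This space is countable, each \emph{level} $N$ is compact, and the points of $\St$ are isolated. A move $m$ is specified by an index $j$ and one of the three types. We write $q_m$ for its rate and $g^m$ for the result of applying it to the gap vector $g$. Which particles it annihilates depends only on which of $g_{j-1},g_j$ equal $1$. Given this, each new gap is a constant, or a constant plus a sum of old gaps. So $g\mapsto g^m$ extends continuously to each level of $\Sbar$.

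The infinite gaps cut a point of $\Sbar$ into \emph{clusters}. A move acts in the usual way inside one cluster. It leaves the number of clusters unchanged, unless it empties that cluster, in which case the number drops by one.

\begin{definition}
A \emph{stationary system} is a probability measure $\nu$ on $\Sbar$, together with rates $\bar r_j,\bar\ell_j>0$ and $\bar b_j\geq0$ on its atoms, such that $\int\bar R\,\dr\nu<\infty$ and
\begin{equation}\label{eq:balance}
\int\bar\Gr\psi\,\dr\nu=0
\end{equation}
for all bounded $\psi$. Here $\bar\Gr\psi(g)=\sum_m\bar q_m(g)(\psi(g^m)-\psi(g))$, and a bar marks any quantity formed from the barred rates.
\end{definition}

Identity \eqref{eq:balance} extends to every $\psi$ whose increments $\psi(g^m)-\psi(g)$ are uniformly bounded over atoms $g$ and moves $m$. To see this, truncate $\psi$ at $\pm k$ and use dominated convergence.

\begin{lemma}\label{lem:limit}
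\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume \ref{H1}, that there is no explosion, and that $\sup_{T\geq1}\int R\,\dr\nu_T<\infty$. Then there are a stationary system and times $T_n\to\infty$ such that, weakly on each level, $\nu_{T_n}\to\nu$ and $q_m\nu_{T_n}\to\bar q_m\nu$ for every move $m$.
\item In a stationary system, every cluster of every atom has an odd number of particles.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $R\geq2s\abs{\yb}$, the measures $\nu_T$, $T\geq1$, are tight on $\Sbar$. On a given level each $q_m$ is bounded. By a diagonal argument there are $T_n\to\infty$ such that $\nu_{T_n}$ converges to a probability measure $\nu$, and $q_m\nu_{T_n}$ converges on each level to a measure with a bounded density $\bar q_m$ with respect to $\nu$. We have $\bar r_j,\bar\ell_j\geq s$, and $\int\bar R\,\dr\nu<\infty$ by Fatou's lemma.

Let $\psi$ be continuous and supported on one level. A move changes the level by at most two, so $\Gr\psi$ is bounded and supported on at most three levels. Dynkin's formula gives $\abs{\int\Gr\psi\,\dr\nu_T}\leq2\sup\abs\psi/T$. By continuity of the moves, \eqref{eq:balance} holds for $\psi$. Hence the finite measure $\bar R\nu$ equals the sum over $m$ of the images of $\bar q_m\nu$ under $g\mapsto g^m$. This gives \eqref{eq:balance} for all bounded $\psi$.

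(ii) Applying \eqref{eq:balance} to indicators of points shows that a move of positive rate leads from an atom to an atom. Applying it to the number of clusters, which never increases, shows that no such move empties a cluster. But a cluster with an even number of particles can be emptied by finitely many jumps, and all jumps have positive rates.
\end{proof}

So the clusters of an atom have charges $+1,-1,\ldots,+1$ from left to right. Let $J^-$ be the set of indices of the particles that belong to clusters of charge $-1$. We use the convention $\infty\cdot0=0$.

\begin{lemma}\label{lem:identity}
Suppose that a stationary system satisfies $\bar a_j\geq0$ and $\int\sum_jg_j\bar a_j\,\dr\nu<\infty$. Then
\begin{equation}\label{eq:identity}
\int\Big(\bar\Theta+\sum_jg_j\bar a_j\Big)\dr\nu=\int\sum_{j\in J^-}\bar v_j\,\dr\nu.
\end{equation}
\end{lemma}

\begin{proof}
For $L\geq1$ let $\varphi_L$ be the even function with $\varphi_L(0)=0$ and $\Delta\varphi_L(d)=\ind\{\abs d\leq L\}$. It equals $d^2/2$ for $\abs d\leq L+1$.

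Consider a cluster $I=\{p,\ldots,q\}$ of an atom. Its charge is $\eps_p$. Place its particles at positions $z_p<\cdots<z_q$ with the given gaps, and let $F_L^I$ and $P$ be the functions of Lemma \ref{lem:generator} for $\varphi_L$ and this cluster alone. The number $\Delta P(i)$ is the charge within distance $L$ of $i$, so $\abs{\Delta P}\leq1$. The increments of $\varphi_L$ are nondecreasing and lie in $[-L-\oh,L+\oh]$. Up to sign, $P(i+1)-P(i)$ is an alternating sum of an odd number of these increments in monotone order, so it lies in the same interval. By Lemma \ref{lem:generator}, a move changes $F_L^I$ by at most $L+1$. Therefore \eqref{eq:balance} holds for
\[
\psi_L=-\sum_I\eps_pF_L^I,
\]
where the sum is over clusters, and $\psi_L$ is set to zero at points with an even cluster.

We now let $L\to\infty$. The integrability assumption forces $\bar a_j=0$ whenever $g_j=\infty$, so $\bar a_{p-1}=\bar a_q=0$. Also $\sum_{j\in I}\eps_j\nabla P(z_j)=0$, because $\nabla\varphi_L$ is odd. Thus \eqref{eq:GF}, \eqref{eq:aj} and summation by parts give
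\[
\bar\Gr F_L^I=-\sum_{j=p}^{q-1}\bar a_j\big(\nabla P(z_{j+1})-\nabla P(z_j)\big)
+\sum_{j\in I}\eps_j\big(\bar b_j+\tfrac12\bar v_j\big)\Delta P(z_j)-\oh\sum_{j\in I}\bar v_j.
\]
Since $\abs{\Delta P}\leq1$, we have $\abs{\nabla P(z_{j+1})-\nabla P(z_j)}\leq g_j$. Hence $\abs{\bar\Gr\psi_L}\leq\sum_jg_j\bar a_j+\bar R$, which is integrable and does not depend on $L$.

Once $L\geq z_q-z_p$, we have $\Delta P=\eps_p$ on $[z_p,z_q]$, and so
\[
-\eps_p\bar\Gr F_L^I=\sum_{j=p}^{q-1}g_j\bar a_j+\sum_{j\in I}\Big(\frac{\eps_p-\eps_j}{2}\,\bar v_j-\eps_j\bar b_j\Big).
\]
Compare this with $\bar\Theta=\sum_j\big(\frac{1-\eps_j}{2}\bar v_j-\eps_j\bar b_j\big)$. At each atom, for large $L$,
\[
\bar\Gr\psi_L=\sum_jg_j\bar a_j+\bar\Theta-\sum_{j\in J^-}\bar v_j.
\]
Dominated convergence gives \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dependent}]
In both cases $\Theta$ is bounded below. By \eqref{eq:Gf} and \ref{H2}, $\Gr f$ is bounded above. So there is no explosion, and for every initial state $\yb$,
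\begin{equation}\label{eq:average}
\int\Big(\Theta+\sum_jg_ja_j\Big)\dr\nu_T\leq\frac{f(\yb)}{T}.
\end{equation}

Under (b), there is an $\eta>0$ with $\Gr f\leq-\eta\abs{\yb}$ off $o$. By Dynkin's formula the hitting time of $o$ has mean at most $f(\yb)/\eta$, which gives ergodicity. By \eqref{eq:average}, $\int\abs{\yb}\,\dr\nu_T$ stays bounded as $T\to\infty$. Fatou's lemma gives $\int\abs{\yb}\,\dr\pi<\infty$.

Under (a), there are $\eta,C>0$ with $\Theta\geq\eta R-C$. By \eqref{eq:average}, Lemma \ref{lem:limit}(i) applies. The resulting stationary system has $\bar a_j\geq0$, because $a_j$ is linear in the rates. Let $n$ be so large that $\Theta\geq0$ above level $n$. Then \eqref{eq:average} remains true if we integrate only over the levels up to $n$ and replace $g_j$ by the continuous function $g_j\wedge k$. Pass to the limit along the sequence of Lemma \ref{lem:limit}, and then let $k,n\to\infty$. Since $\abs{\bar\Theta}\leq\bar R$ is integrable, we get
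\[
\int\sum_jg_j\bar a_j\,\dr\nu<\infty,\qquad\int\Big(\bar\Theta+\sum_jg_j\bar a_j\Big)\dr\nu\leq0.
\]
By Lemma \ref{lem:identity}, $J^-$ is empty for every atom. Every atom is therefore a single cluster, that is, $\nu(\St)=1$.

The points of $\St$ are isolated, so $\nu_{T_n}(g)\to\nu(g)$ for $g\in\St$, and $\bar q_m=q_m$ on the atoms. For a countable Markov chain the limits $\lim_T\nu_T(g)$ exist, and their sum is the probability of ever entering a positive recurrent class. This probability is thus one, for every initial state. Jumps alone lead from any state to $o$, so there is only one such class. Hence $\Yt$ is ergodic, $\pi=\nu$, and $2s\int\abs{\yb}\,\dr\pi\leq\int R\,\dr\pi<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equilibrium}]
We have $\int R\,\dr\pi<\infty$, so $\pi$ with the original rates is a stationary system. All $a_j$ vanish and $J^-$ is empty. Lemma \ref{lem:identity} gives $\int\Theta\,\dr\pi=0$. For the last assertion, note that $\pi(o)>0$ and $\Theta(o)=-b_1(o)$.
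\end{proof}

\bigskip

From here until the proof of Proposition \ref{prop:counter}, the rates are as in Theorem \ref{thm:threshold}. The chain $\Yt$ is then irreducible: jumps lead from every state to $o$, and the swaps $01\to10$ lead from $o$ to every state.

\begin{lemma}\label{lem:bounded}
If $\sup_{T\geq1}\int\abs{\yb}\,\dr\nu_T<\infty$ for some initial state, then $\Yt$ is ergodic and $\int\abs{\yb}\,\dr\pi<\infty$.
\end{lemma}

This is a version of the interface growth results of \cite{SS08} and \cite[Proposition 3]{BN15}. Lemma \ref{lem:limit} gives a short proof.

\begin{proof}
In the stationary system of Lemma \ref{lem:limit}, the barred rates are the original constants. The leftmost cluster is odd, so it is an element of $\St$. Let $\pi$ be its law. Then $\int\abs{\yb}\,\dr\pi<\infty$, and \eqref{eq:balance} for bounded functions of this cluster says that $\pi\Gr=0$. Since the chain is irreducible and does not explode, it is ergodic with stationary distribution $\pi$.
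\end{proof}

We come to the main step towards non-ergodicity. Suppose that $c^\oplus=c^\ominus=c$. Then all $a_j$ vanish, and
\begin{equation}\label{eq:constant}
\Gr M=c,\qquad \Gr f=-\Theta=b^\oplus-\kappa\,\frac{\abs{\yb}-1}{2}.
\end{equation}
Start from $\delta_0$. Let $\tau$ be the first time after the first branching at which there is again only one particle. Define
\[
\rho(t)=\max_j\abs{z_j(t)-ct},\qquad H=\sup_{t\leq\tau}\rho(t).
\]

\begin{prop}\label{prop:second}
If $c^\oplus=c^\ominus$ and $\Exp\tau<\infty$, then $\Exp H^2<\infty$.
\end{prop}

\begin{proof}
For $h\geq2$ put
\[
\Sigma(h)=\Exp\big[(H\wedge h)^2\big],\qquad A(h)=\frac{h^2}{\Sigma(h)}.
\]
Since $H<\infty$ a.s., $A(h)\to\infty$ as $h\to\infty$. We first show that a singleton needs a time of order at least $A(h)$ to spread over distance $h$. By (C) no configuration spreads faster, so wide excursions must be long.

For $u>0$ let $\sigma_u=\inf\{t:\rho(t)\geq u\}$. The upward jumps of $\rho$ have size at most one, so $\rho\leq u+1$ on $[0,\sigma_u]$.

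\medskip
\noindent\textbf{Step I (spreading of a singleton).} We claim that for $h\geq2$ and $t\geq0$,
\begin{equation}\label{eq:spread}
\Prob\Big(\sup_{t'\leq t}\rho(t')\geq h/2\Big)\leq\frac{32(1+b^\oplus t)}{A(h)}.
\end{equation}
By \eqref{eq:constant}, $M(t)-ct$ is a local martingale, and $\abs{M(t)-ct}\leq\rho(t)$. So its value $\xi$ at time $\tau\wedge\sigma_{h/4}$ satisfies $\Exp\xi=0$ and $\abs\xi\leq H\wedge h$.

Cut the trajectory at the successive returns to the singleton state, and shift each piece so that it starts from $\delta_0$ at time $0$. The pieces are i.i.d., and they give copies $(H_n,\xi_n)$ of $(H,\xi)$. Let $n_t$ be the number of pieces begun by time $t$. It is a stopping time for the sequence of pieces. Each completed piece contains a branching of the singleton, so $\Exp n_t\leq1+b^\oplus t$.

Suppose that $H_n<h/4$ for all $n\leq n_t$. Then for these $n$ the sum $S_n=\xi_1+\cdots+\xi_n$ is the value of $M(t')-ct'$ at the $n$th return. Hence
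\[
\sup_{t'\leq t}\rho(t')<\max_{n\leq n_t}\abs{S_n}+h/4.
\]
By Wald's identities and Doob's inequality, the left-hand side of \eqref{eq:spread} is thus at most
\[
\Exp n_t\,\Big(\Prob(H\geq h/4)+\frac{16\Exp\xi^2}{h^2}\Big)\leq\Exp n_t\cdot\frac{32\,\Sigma(h)}{h^2}.
\]
This proves \eqref{eq:spread}.

\medskip
\noindent\textbf{Step II (a recursion for the tail of $H$).} We claim that for $h\geq2$ and $t\geq0$,
\begin{equation}\label{eq:recursion}
\Prob(H\geq2h)\leq\Prob(\tau>t)+\frac{64(1+b^\oplus t)}{A(h)}\,\Prob(H\geq h).
\end{equation}
If $H\geq2h$ and $\tau\leq t$, then $\sigma_h\leq\tau$ and $\sup_{t'\leq t}\rho(\sigma_h+t')\geq2h$. The event $\{\sigma_h\leq\tau\}$ is determined at time $\sigma_h$ and is contained in $\{H\geq h\}$. On this event, start two singleton processes at time $\sigma_h$ from the positions of the two extreme particles, using the same clocks. By (C),
\[
\rho(\sigma_h+t')\leq h+1+\max\{\rho_1(t'),\rho_2(t')\}\qquad(t'\geq0),
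\]
where, given the past at $\sigma_h$, each of $\rho_1,\rho_2$ has the law of $\rho$. So one of them has supremum at least $h-1\geq h/2$ on $[0,t]$. The strong Markov property, \eqref{eq:spread} and a union bound give \eqref{eq:recursion}.

\medskip
\noindent\textbf{Step III (summation over scales).} Let $\eta=1/(1024\,b^\oplus)$, and put
\[
A_k=A(2^k),\qquad u_k=A_k\Prob(H\geq2^k),\qquad e_k=A_k\Prob(\tau>\eta A_k).
\]
Take $h=2^k$ and $t=\eta A_k$ in \eqref{eq:recursion}. Once $A_k\geq1024$, the factor in front of $\Prob(H\geq h)$ is at most $1/8$. Since $A_{k+1}\leq4A_k$, we obtain
\begin{equation}\label{eq:uk}
u_{k+1}\leq4e_k+\tfrac12u_k\qquad\text{for all large $k$}.
\end{equation}
Directly from the definition of $\Sigma$,
\begin{equation}\label{eq:Sigma}
\Sigma(2^{k+1})\leq\Sigma(2^k)+3\cdot4^k\Prob(H\geq2^k)=(1+3u_k)\,\Sigma(2^k).
\end{equation}
As $\Exp\tau<\infty$ and $A_k\to\infty$, we have $e_k\to0$. Then $u_k\to0$ by \eqref{eq:uk}. By \eqref{eq:Sigma} there is a $k_0$ such that $A_{k+1}\geq2A_k$ for $k\geq k_0$. Therefore
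\[
\sum_{k\geq k_0}e_k=\Exp\sum_{k\geq k_0}A_k\ind\{A_k<\tau/\eta\}\leq\frac{2\Exp\tau}{\eta}<\infty.
\]
Now \eqref{eq:uk} gives $\sum_ku_k<\infty$, and \eqref{eq:Sigma} shows that $\Sigma$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Suppose first that $c^\oplus=c^\ominus$ and $\kappa\leq0$. If $\Yt$ were ergodic, then $\Exp\tau<\infty$, and $\Exp H^2<\infty$ by Proposition \ref{prop:second}. By \eqref{eq:constant} we have $\Gr f\geq b^\oplus$ everywhere. Dynkin's formula gives
\[
\Exp f\big(\Yb(\tau\wedge\zeta_k)\big)\geq b^\oplus\Exp(\tau\wedge\zeta_k).
\]
By \eqref{eq:fbounds}, $f\leq H^2$ throughout $[0,\tau]$. As $k\to\infty$, the left-hand side therefore tends to $\Exp f(\Yb(\tau))=0$. The right-hand side tends to $b^\oplus\Exp\tau>0$. This contradiction shows that $\Yt$ is not ergodic.

If $c^\oplus=c^\ominus$ and $\kappa>0$, then Theorem \ref{thm:dependent}(a) applies, by \eqref{eq:constant}.

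If $c^\oplus\neq c^\ominus$, we compare the speed of the center with that of an edge, in the spirit of \cite{BCDFLS86}. Here
\[
\Gr M=c^\oplus+(c^\oplus-c^\ominus)\frac{\abs{\yb}-1}{2},\qquad \Gr z_N\leq r^\oplus+b^\oplus,\qquad \Gr(-z_1)\leq\ell^\oplus+b^\oplus.
\]
Let $V=z_N-M$ if $c^\oplus>c^\ominus$, and $V=M-z_1$ otherwise. Then $V\geq0$ and $\Gr V\leq C-\oh\abs{c^\oplus-c^\ominus}\abs{\yb}$ for some $C$. Inequality \eqref{eq:occupation} and Lemma \ref{lem:bounded} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
The formula for the mean follows from Proposition \ref{prop:equilibrium} and \eqref{eq:constant}. For the width we may start from a singleton, since one is reached a.s. In the notation of Step I above, $W(t)\leq2H_{n_t}+1$. By Proposition \ref{prop:second} and the Borel--Cantelli lemma, $H_n/\sqrt n\to0$ a.s. By the law of large numbers, $n_t/t\to1/\Exp\tau$ a.s.
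\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
By Theorem \ref{thm:threshold} it suffices to prove recurrence. We use $\sqrt f$ as a Lyapunov function along state dependent times, a device for which we refer to \cite{FMM95}.

\medskip
\noindent\textbf{Step I (the drift of $\sqrt f$).} For $f>0$ and $f'\geq0$,
\[
\sqrt{f'}-\sqrt f=\frac{(f'-f)-(\sqrt{f'}-\sqrt f)^2}{2\sqrt f}.
\]
By \eqref{eq:constant}, $\Gr f=b^\oplus$. By \eqref{eq:jumpf}, one of the two jumps of the $j$th particle lowers $f$ by at least $\abs{z_j-M}$, and so lowers $\sqrt f$ by at least $\abs{z_j-M}/(2\sqrt f)$. Let $s$ be the smallest walking rate. Then, off $o$,
\begin{equation}\label{eq:sqrt}
\Gr\sqrt f\leq\frac{s}{8\sqrt f}\,(\Lambda-Q),\qquad\text{where}\quad
\Lambda=\frac{4b^\oplus}{s},\quad Q=\frac1f\sum_j(z_j-M)^2.
\end{equation}

Call $\yb\neq o$ \emph{good} if there is a finite stopping time $\theta$, not smaller than the minimum of $1$ and the time of the first move, such that $\Exp_{\yb}\sqrt{f(\Yb(\theta))}\leq\sqrt{f(\yb)}$. If $Q(\yb)\geq\Lambda$, the time of the first move will do.

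We claim that all but finitely many states of $\St$ are good. Otherwise there are states $\yb^n$, none of them good, with $Q(\yb^n)<\Lambda$ and $L_n:=\sqrt{f(\yb^n)}\to\infty$. Translate them so that $M(\yb^n)=0$.

\medskip
\noindent\textbf{Step II (an isolated cluster far from the center).} Since $Q(\yb^n)<\Lambda$, all particles of $\yb^n$ satisfy $\abs{z_j}\leq\sqrt\Lambda L_n$, and at most $4\Lambda$ of them satisfy $\abs{z_j}\geq L_n/2$.

Call $k\in\Sbb$ \emph{wrong} if $x_k\neq\ind\{k>0\}$. Summation by parts in $f=\oh\sum_iy_ii^2$ gives
\[
L_n^2=\sum_{k\text{ wrong}}\abs k.
\]
The sites with $\abs k\leq L_n/2$ contribute at most $L_n^2/4+O(L_n)$, and every wrong site has $\abs k\leq\sqrt\Lambda L_n$. So for large $n$ there are at least $L_n/(2\sqrt\Lambda)$ wrong sites with $\abs k>L_n/2$. They form at most $4\Lambda$ intervals, since there is a particle at the outer end of each. Hence the length of the longest of these intervals tends to infinity.

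The particles at or beyond the outer end of this interval have total charge $+1$, and there are at most $4\Lambda$ of them. Pass to a subsequence along which their number is constant and each gap between them is constant or tends to infinity. One of the resulting clusters has charge $+1$. Thus there is a fixed $\yb^*\in\Sc$ such that each $\yb^n$ contains a translate of $\yb^*$ at distance at least $L_n/2$ from the origin, and the distance from this translate to all other particles tends to infinity.

\medskip
\noindent\textbf{Step III (the cluster makes the drift negative).} Let $\Yb^*$ be the process started from $\yb^*$. Since $\Yt$ is not ergodic, Lemma \ref{lem:bounded} provides a $T\geq1$ with
\begin{equation}\label{eq:many}
\Exp\int_0^T\abs{\Yb^*(t)}\,\dr t>4\Lambda T.
\end{equation}
Run the process $\Yb^n$ from $\yb^n$ with the clocks of $\Yb^*$, translated to the copy of $\yb^*$. Almost surely there are arbitrarily distant sites on both sides whose clocks do not ring during $[0,T]$, and no influence crosses such a site. So a.s., for large $n$, $\Yb^n(t)$ contains the translate of $\Yb^*(t)$ for all $t\leq T$.

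Let $D_n$ be the largest distance from the origin of a particle of $\Yb^n$ during $[0,T]$. It is at most $\sqrt\Lambda L_n$ plus a Poisson variable whose mean does not depend on $n$. The total rate is $O(D_n)$, the jumps of $M$ are at most $1$, and those of $f$ are at most $2D_n+1$. Hence the martingales $M(\Yb^n(t))-ct$ and $f(\Yb^n(t))-b^\oplus t$ have variances $O(L_n)$ and $O(L_n^3)$ at time $T$. By Doob's inequality,
\[
M(\Yb^n(t))/L_n\to0,\qquad f(\Yb^n(t))/L_n^2\to1,
\]
uniformly on $[0,T]$, in probability. Counting only the particles of the translate of $\Yb^*(t)$, we get, for each $t\leq T$,
\[
Q(\Yb^n(t))\geq\tfrac14\abs{\Yb^*(t)}-o(1)\qquad\text{in probability}.
\]

Let $\theta_n=T\wedge\inf\{t:f(\Yb^n(t))<L_n^2/4\}$. Then $\Prob(\theta_n=T)\to1$. By \eqref{eq:sqrt} and Dynkin's formula,
\[
\frac{8L_n}{s}\Big(\Exp\sqrt{f(\Yb^n(\theta_n))}-L_n\Big)\leq
\Exp\int_0^{\theta_n}\frac{L_n}{\sqrt{f(\Yb^n(t))}}\big(\Lambda-Q(\Yb^n(t))\big)\,\dr t.
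\]
The integrand is at most $2\Lambda$. By Fatou's lemma the upper limit of the right-hand side is at most $\Lambda T-\frac14\Exp\int_0^T\abs{\Yb^*(t)}\,\dr t$, which is negative by \eqref{eq:many}. So $\yb^n$ is good for large $n$. This contradiction proves the claim.

\medskip
\noindent\textbf{Step IV (recurrence).} Let $B$ be the finite set of states that are not good. Apply the stopping rules of the good states one after another, and stop when one of them ends in $B$. This gives times $t_0<t_1<\cdots$ along which $\sqrt f$ is a nonnegative supermartingale, and hence a.s.\ bounded. If $\Yt$ were transient, then from some initial state it would avoid $B$ forever with positive probability. On that event $t_i\to\infty$, as there is no explosion, and $f(\Yb(t_i))\to\infty$ by transience. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bfmp}]
In continuous time, apply Theorems \ref{thm:threshold} and \ref{thm:critical}. The two chains are time changes of each other, so they are recurrent together. A measure $\mu$ is invariant for the discrete chain if and only if $\mu/\abs{\yb}$ solves the balance equations of $\Gr$. Hence the discrete chain is positive recurrent if and only if $\Yt$ is ergodic with $\int\abs{\yb}\,\dr\pi<\infty$. By Theorem \ref{thm:threshold} this happens exactly when $\kappa>0$.
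\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
The chain is irreducible, as before. Suppose that it is ergodic. We will find a state from which the hitting time of $o$ has infinite mean, which is a contradiction.

Let $\Yb'$ start from $\delta_0$, and define $\tau$ as above. The extreme particles step outwards at total rate at most $1$, so $\sup_{t\leq\tau}\max_j\abs{z_j(t)}$ has mean at most $\Exp\tau<\infty$. Since $\Gr M=\frac14\ind\{N\geq3,\ z_N-z_{N-2}=2\}$, optional stopping gives $\Exp M(\tau)>0$. By the law of large numbers, $z_1(t)/t$ converges a.s.\ to a positive constant. So there are $\gamma,d_0>0$ such that the event
\[
E=\{z_1(t)\geq\gamma t-d_0\text{ for all }t\geq0\}
\]
has positive probability.

Independently, run the even system started from $\delta_{-d-1}-\delta_{-d}$, with all walking rates $1/4$ and all branching rates $1/10$. Its height function starts with a single $1$, and $\Gr x_k=\frac7{20}(x_{k+1}-2x_k+x_{k-1})$. Hence the number $m(t)$ of ones is a martingale, and so is
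\[
e^{-\lambda t}\sum_ke^{\alpha k}X_k(t),\qquad\lambda=\tfrac7{10}(\cosh\alpha-1).
\]
Fix $\alpha>0$ with $\lambda\leq\alpha\gamma/2$. Let $\zeta$ be the extinction time, and let $\sigma$ be the first time $t$ at which there is a $1$ at some $k\geq\gamma t-d_0-5$. Optional stopping of the second martingale gives
\[
\Prob(n\leq\sigma<\infty)\leq Ce^{-\alpha d-\alpha\gamma n/2}\qquad(n\geq0),
\]
with $C$ independent of $d$ and $n$. Also, $m(t)-1$ is at most the number of outward steps of the extreme particles by time $t$, and these occur at total rate at most $1$. Splitting according to the integer part of $\sigma$ and using the Cauchy--Schwarz inequality, we find that $\Exp[m(\sigma);\sigma<\infty]<1$ for large $d$. If $\zeta\wedge\sigma$ had finite mean, the same bound on $m$ would justify optional stopping and give
\[
1=\Exp m(\zeta\wedge\sigma)\leq\Exp[m(\sigma);\sigma<\infty]<1.
\]
Therefore $\Exp(\zeta\wedge\sigma)=\infty$.

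As long as the two systems are more than two sites apart, their sum evolves as the model of the proposition started from $\delta_{-d-1}-\delta_{-d}+\delta_0$. On $E$ this is the case before time $\zeta\wedge\sigma$, and until then the sum has at least three particles. By independence, its hitting time of $o$ has mean at least $\Prob(E)\Exp(\zeta\wedge\sigma)=\infty$.
\end{proof}

\end{document}
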